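\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\PPsi}{\boldsymbol{\Psi}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rough Burgers-type equations by integration by parts}
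\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hairer's well-posedness theorem for systems of Burgers type driven
by space-time white noise. The ill-defined part of the nonlinearity is integrated once in
space, with the regular part of the solution frozen to a constant. An integration by parts
then turns the problem into a classical semilinear heat equation with H\"older continuous
coefficients, which is solved by the contraction principle. No controlled paths,
paraproducts or bounds on rough integrals against rescaled kernels are needed.

The same argument covers all continuous initial conditions and shows that the solution is a
locally Lipschitz function of the data.
\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{e:Burgers}
du = \partial_x^2 u\,dt + f(u)\,dt + g(u)\,\partial_x u\,dt + \sigma\,dW(t)
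\end{equation}
on the circle $\T = \R/2\pi\Z$. The unknown is $\R^n$-valued, the coefficients
$f\colon\R^n\to\R^n$ and $g\colon\R^n\to\R^{n\times n}$ are smooth, and $W$ is a cylindrical
Wiener process on $L^2(\T,\R^n)$. In space, solutions are as rough as Brownian motion. The
product $g(u)\,\partial_xu$ therefore has no classical meaning, unless $g = D\Gamma$ for some
$\Gamma$, in which case one reads it as $\partial_x\Gamma(u)$.

Hairer \cite{Hai11} defined solutions for general $g$ as follows. Let $\psi$ be the
stationary solution of
\begin{equation}\label{e:linear}
d\psi = (\partial_x^2-1)\psi\,dt + \sigma\,dW(t)\;,
\end{equation}
and write $u = \psi+v$, as one does for the scalar Burgers equation \cite{DDT94}. If $v$ is
$\CC^1$ in space, the only problematic term is $g(v+\psi)\,\partial_x\psi$, and it can be
interpreted as a rough integral in the variable $x$. The main theorem of \cite{Hai11} says
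that, for $u_0\in\CC^\beta$ with $\beta\in(\frac13,\frac12)$, the resulting equation has a
unique local mild solution with values in $\CC^\beta$. The solution is global when $g$ and
all derivatives of $f$ and $g$ are bounded. Our purpose is to give a simpler proof of this
theorem, for the same notion of solution.

The idea is that the missing primitive $\Gamma$ always exists if it is allowed to depend on
$x$. Suppose for a moment that $\psi$ is smooth. For a \emph{constant} $a\in\R^n$, split the
periodic function $g(a+\psi_t)\,\partial_x\psi_t$ into its mean and a derivative:
\[
g(a+\psi_t(x))\,\partial_x\psi_t(x) = m_t(a) + \partial_xH_t(x,a)\;.
\]
Write $DH$ for the derivative of $H$ in $a$, and set $\hat f(u) = f(u)+u$. By the chain rule,
the equation for $v$ is
\begin{equation}\label{e:classical}
\begin{split}
\partial_tv &= (\partial_x^2-1)v + \partial_x\bigl(H_t(\cdot,v)\bigr)
+ \bigl(g(v+\psi_t)-DH_t(\cdot,v)\bigr)\,\partial_xv\\
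&\qquad + m_t(v) + \hat f(v+\psi_t)\;.
\end{split}
\end{equation}
The derivative of $\psi$ has disappeared. For rough $\psi$, the coefficients $H$ and $m$ are
integrals of a fixed smooth one-form along $\psi_t$, which is the most basic construction of
rough path theory \cite{Lyo98}. They do not involve the unknown, and they are H\"older
continuous in $x$ and smooth in $a$. Every term of \eqref{e:classical} then has a classical
meaning. Moreover, $\partial_xv$ enters linearly, and this is what gives global solutions.

The earlier proofs known to us estimate a singular product that depends on the unknown, at
each step of a Picard iteration. In \cite{Hai11}, this uses Gubinelli's controlled paths and
the continuity of their integral \cite{Gub04}, a composition estimate in the controlled norm,
and a sharp bound on rough integrals against rescaled test functions. That scheme was
extended to multiplicative noise in \cite{HW13}. With iterated integrals of higher order, it
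was extended to H\"older exponents close to zero in \cite{HM16,LG25}. A different proof is
due to Gubinelli, Imkeller and Perkowski \cite[Section~4]{GIP15}, and rests on paraproduct,
commutator and paralinearisation estimates in Besov spaces. Here these tools are replaced by
one exact identity, Proposition~\ref{prop:parts}, whose proof is a telescoping sum.

The ingredients have precedents. Integrating with a frozen parameter and substituting the
unknown afterwards is the principle behind the nonlinear Young integral of Catellier and
Gubinelli \cite{CG16}, see also \cite{Gal20}. It also underlies the substitution formulae of
anticipating stochastic calculus \cite[Chapter~3]{Nua06}, and frozen parameters were used for
quasilinear singular SPDEs by Otto and Weber \cite{OW19}. Proposition~\ref{prop:parts} is an
elementary instance of an It\^o--Wentzell formula; see \cite{CCM22} for a general rough path
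version. Our treatment of \eqref{e:classical} is standard semilinear theory, with time
weights and a singular Gronwall argument as in \cite{Hen81}, and with Bielecki's exponential
weights. What we have not found in the literature is the reduction of \eqref{e:Burgers} to
\eqref{e:classical}.

Section~\ref{sec:primitive} constructs $H$ and $m$ and proves the integration by parts
formula. Section~\ref{sec:wellposed} recalls the definition of a solution and proves
well-posedness and stability. The proofs in these two sections are deterministic and quote no
result about rough paths. Appendix~\ref{sec:lift} constructs the lift of $\psi$ that enters
the statement of the theorem. We do not revisit the results of \cite{Hai11} on invariant
measures.

\subsection{Notations}

The spaces $\CC$, $\CC^\alpha$ and $\CC^1$ consist of the continuous, $\alpha$-H\"older and
continuously differentiable functions on $\T$. We write $\|\cdot\|_\alpha$ for the H\"older
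seminorm and set $\|\cdot\|_{\CC^\alpha} = \|\cdot\|_\infty+\|\cdot\|_\alpha$. The Banach
space of $\CC^k$ functions on $\R^n$ that are bounded together with their first $k$
derivatives is denoted by $\CC_b^k$. A prime denotes a derivative in the space variable, and
$\delta\psi_{x,y} = \psi(y)-\psi(x)$. Given $L(x,a)$ and $w(x)$, we write $L(\cdot,w)$ for
the function $x\mapsto L(x,w(x))$.

\section{A primitive for the nonlinearity}\label{sec:primitive}

Fix $\alpha\in(\frac13,\frac12)$. A rough path is a pair $\Psi = (\psi,\PPsi)$, where
$\psi\in\CC^\alpha(\T,\R^n)$ and $\PPsi_{x,y}\in\R^n\otimes\R^n$ is defined for
$0\le x\le y\le2\pi$. It is required to satisfy
\begin{equation}\label{e:Chen}
\PPsi_{x,z}-\PPsi_{x,y}-\PPsi_{y,z} = \delta\psi_{x,y}\otimes\delta\psi_{y,z}
\end{equation}
for $x\le y\le z$, as well as
\[
\tn{\Psi} := \|\psi\|_{\CC^\alpha}+\sup_{x<y}\frac{|\PPsi_{x,y}|}{|y-x|^{2\alpha}}<\infty\;.
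\]
Rough paths form a complete metric space $\DD^\alpha$ with distance $\tn{\Psi-\bar\Psi}$.

For $a\in\R^n$, set
\[
\Xi_{x,y}(a) = g(a+\psi(x))\,\delta\psi_{x,y}+Dg(a+\psi(x))\,\PPsi_{x,y}\;,
\]
where $(Dg\,\PPsi)^i = \sum_{j,k}\partial_kg_{ij}\,\PPsi^{kj}$. Let $w\in\CC^1(\T,\R^n)$ and
$\varphi\in\CC^1(\T,\R)$. The rough integral used in \cite{Hai11} is by definition
\begin{equation}\label{e:defint}
\int_0^{2\pi}\varphi\,g(w+\psi)\,d\Psi
= \lim_{|\CP|\to0}\sum_{[x,y]\in\CP}\varphi(x)\,\Xi_{x,y}(w(x))\;,
\end{equation}
where $\CP$ runs over the partitions of $[0,2\pi]$ and $|\CP|$ is the mesh. We will show that
this limit exists by computing it. It only involves $g$ near the range of $w+\psi$, so in
this section we assume that $g$ and all its derivatives are bounded.

\subsection{Integration with a frozen parameter}

We start with the sewing lemma \cite{Gub04,FdLP06}, and recall its proof by Young's argument
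\cite{You36}.

\begin{lemma}\label{lem:sewing}
Let $\gamma>1$. Suppose that $A_{x,y}$, $0\le x\le y\le2\pi$, takes values in a Banach space
and that $\|A_{x,z}-A_{x,y}-A_{y,z}\|\le M|z-x|^\gamma$ for $x\le y\le z$. Then the sums of
$A$ over partitions of $[0,x]$ converge to a limit $G(x)$ as the mesh tends to zero, and
\[
\|G(y)-G(x)-A_{x,y}\|\le C_\gamma M|y-x|^\gamma\;.
\]
\end{lemma}

\begin{proof}
If a partition of $[x,y]$ has $r\ge1$ interior points, then one of them has its two
neighbours at most $2|y-x|/r$ apart. Deleting it changes the sum by at most
$M(2|y-x|/r)^\gamma$. Deleting all interior points in this way, we see that the sum is within
$C_\gamma M|y-x|^\gamma$ of $A_{x,y}$, where $C_\gamma = \sum_{r\ge1}(2/r)^\gamma$. In
particular, refining a partition $\CP$ changes its sum by $O(|\CP|^{\gamma-1})$. Hence the
sums converge, and the bound passes to the limit.
\end{proof}

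We apply this to $\Xi_{x,y}$, viewed as a function of $a$.

\begin{lemma}\label{lem:H}
To every $\Psi\in\DD^\alpha$ one can associate $H\in\CC^\alpha(\T,\CC_b^2)$ and
$m\in\CC_b^2$ such that
\begin{equation}\label{e:H}
\Xi_{x,y}(a) = H(y,a)-H(x,a)+(y-x)\,m(a)+O(|y-x|^{3\alpha})\;,
\end{equation}
uniformly in $x$, $y$ and $a$. The map $\Psi\mapsto(H,m)$ is bounded and Lipschitz on bounded
subsets of $\DD^\alpha$.
\end{lemma}

\begin{proof}
Write $g_x = g(a+\psi(x))$ and $Dg_x = Dg(a+\psi(x))$. By \eqref{e:Chen} and Taylor's formula,
\begin{align*}
(\Xi_{x,y}+\Xi_{y,z}-\Xi_{x,z})(a)
&= (g_y-g_x-Dg_x\,\delta\psi_{x,y})\,\delta\psi_{y,z}+(Dg_y-Dg_x)\,\PPsi_{y,z}\\
&= \int_0^1D^2g\bigl(a+\psi(x)+\theta\,\delta\psi_{x,y}\bigr)\,Q_\theta\,d\theta\;,
\end{align*}
where
\[
Q_\theta = \delta\psi_{x,y}\otimes
\bigl((1-\theta)\,\delta\psi_{x,y}\otimes\delta\psi_{y,z}+\PPsi_{y,z}\bigr)\;.
\]
Let $\Psi$ range over a bounded set. As an element of $\CC_b^2$, the first factor of the
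integrand is bounded and Lipschitz in $\Psi$. The tensor $Q_\theta/|z-x|^{3\alpha}$ does not
depend on $a$, and it is also bounded and Lipschitz in $\Psi$, uniformly in $x,y,z,\theta$.

Lemma~\ref{lem:sewing} therefore applies in $\CC_b^2$ with $\gamma = 3\alpha$. It applies to
$\Xi$ with $M = C$, and to the difference $\Xi-\bar\Xi$ for two rough paths with
$M = C\tn{\Psi-\bar\Psi}$. From the definition of $\Xi$ we also have
\[
\|\Xi_{x,y}\|_{\CC_b^2}\le C|y-x|^\alpha\;,\qquad
\|\Xi_{x,y}-\bar\Xi_{x,y}\|_{\CC_b^2}\le C\tn{\Psi-\bar\Psi}\,|y-x|^\alpha\;.
\]
So the limit $G$ belongs to $\CC^\alpha([0,2\pi],\CC_b^2)$, where it is bounded and Lipschitz
in $\Psi$. Set $m = G(2\pi)/2\pi$ and $H(x) = G(x)-xm$. Then \eqref{e:H} holds, and $H$ is
periodic because $H(0) = H(2\pi) = 0$.
\end{proof}

\subsection{Integration by parts}

The next identity expresses the rough integral as an ordinary one.

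\begin{proposition}\label{prop:parts}
For $w\in\CC^1(\T,\R^n)$ and $\varphi\in\CC^1(\T,\R)$, the limit \eqref{e:defint} exists and
\begin{equation}\label{e:parts}
\int_0^{2\pi}\varphi\,g(w+\psi)\,d\Psi
= \int_0^{2\pi}\Bigl(\varphi\,m(w)-\varphi'\,H(\cdot,w)-\varphi\,DH(\cdot,w)\,w'\Bigr)\,dx\;.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{e:H} into \eqref{e:defint}. The error terms vanish in the limit since
$3\alpha>1$, and the terms containing $m$ form a Riemann sum for $\int\varphi\,m(w)\,dx$. For
the remaining terms, differentiate $z\mapsto\varphi(z)H(y,w(z))$ to get
\begin{align*}
\varphi(x)\bigl(H(y,w(x))-H(x,w(x))\bigr)
&= \varphi(y)H(y,w(y))-\varphi(x)H(x,w(x))\\
&\quad-\int_x^y\Bigl(\varphi'(z)H(y,w(z))+\varphi(z)DH(y,w(z))\,w'(z)\Bigr)\,dz\;.
\end{align*}
When we sum over $[x,y]\in\CP$, the first line on the right telescopes to zero by
periodicity. Replacing $y$ by $z$ in the integrand costs $O(|\CP|^\alpha)$ in total, and
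\eqref{e:parts} follows.
\end{proof}

\section{Solutions and well-posedness}\label{sec:wellposed}

From now on, $t\mapsto\Psi_t = (\psi_t,\PPsi_t)$ is a continuous map from $\R_+$ to
$\DD^\alpha$. For \eqref{e:Burgers}, one takes the canonical lift of the solution of
\eqref{e:linear}. Almost surely, it has this property for every $\alpha\in(\frac13,\frac12)$;
see Lemma~\ref{lem:lift}.

\subsection{Mild solutions}

Let $S_t$ be the semigroup generated by $\partial_x^2-1$ on $\T$, and let $p_t$ be its
kernel. The damping compensates for the extra term in $\hat f$ and plays no role in the
estimates. The following definition is that of \cite[Section~3.1]{Hai11}.

\begin{definition}\label{def:mild}
A function $u$ is a mild solution of \eqref{e:Burgers} on $[0,T]$ with initial value $u_0$ if
$v = u-\psi$ lies in $\CC([0,T],\CC)\cap L^1([0,T],\CC^1)$, if $v_0 = u_0-\psi_0$, and if
\[
v_t(x) = S_tv_0(x)+\int_0^t\Bigl(S_{t-s}\bigl(g(u_s)\,v_s'+\hat f(u_s)\bigr)(x)
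+\int_0^{2\pi}p_{t-s}(x-\cdot)\,g(v_s+\psi_s)\,d\Psi_s\Bigr)\,ds
\]
for all $x\in\T$ and $t\in(0,T]$.
\end{definition}

Suppose that $g$ and its derivatives are bounded. For $\Psi\in\DD^\alpha$ and $w\in\CC^1$,
define the distribution
\begin{equation}\label{e:N}
N(\Psi,w) = \partial_x\bigl(H(\cdot,w)\bigr)+b(\cdot,w)\,w'+c(\cdot,w)\;,
\end{equation}
where
\[
b(x,a) = g(a+\psi(x))-DH(x,a)\;,\qquad c(x,a) = m(a)+\hat f(a+\psi(x))\;.
\]
By Proposition~\ref{prop:parts} with $\varphi = p_{t-s}(x-\cdot)$, the identity in
Definition~\ref{def:mild} says exactly that, pointwise in $x$,
\begin{equation}\label{e:mild}
v_t = S_tv_0+\int_0^tS_{t-s}N(\Psi_s,v_s)\,ds\;.
\end{equation}
This is the mild form of \eqref{e:classical}, and it contains no rough integral.

\subsection{Existence and uniqueness}

We can now state the well-posedness theorem.

\begin{theorem}\label{theo:main}
Let $f$ and $g$ be smooth, let $\alpha\in(\frac13,\frac12)$ and
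$\Psi\in\CC(\R_+,\DD^\alpha)$, and let $u_0\in\CC$. There exists $\tau\in(0,\infty]$ with the
following properties.
\begin{enumerate}
\item For every $T<\tau$, there is exactly one mild solution $u$ of \eqref{e:Burgers} on
$[0,T]$.
\item For every $T<\tau$ and $\beta\in(0,\alpha)$, the map $t\mapsto u_t-S_tu_0$ belongs to
$\CC([0,T],\CC^\beta)$.
\item If $\tau<\infty$, then $\sup_{t<\tau}\|u_t\|_\infty = \infty$.
\item If $g$ and all derivatives of $f$ and $g$ are bounded, then $\tau = \infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
To obtain the theorem of \cite[Section~3.2]{Hai11}, let $u_0\in\CC^\beta$ with
$\beta\in(\frac13,\frac12)$, choose $\alpha\in(\beta,\frac12)$, and take the canonical lift.
By the second property, $u$ has the same regularity in $\CC^\beta$ as $S_tu_0$. It is bounded
in $\CC^\beta$ on $[0,T]$ and continuous on $(0,T]$. It is continuous at $t = 0$ exactly when
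$u_0$ is a $\CC^\beta$-limit of smooth functions. This proviso is implicit in \cite{Hai11},
since it is needed already for $f = g = 0$. It disappears if $\CC^\beta$ is defined as the
closure of the smooth functions.
\end{remark}

The proof uses one bound on $N$ and one on the heat semigroup. For both, we assume that $g$
and all derivatives of $f$ and $g$ are bounded, we fix $T,K>0$, and we only consider rough
paths with $\tn{\Psi}\le K$. Constants $C$ may depend on $f$, $g$, $\alpha$, $T$ and $K$.

Let $\CC^{\alpha-1}$ be the space of distributions $F = \partial_xh+r$ with $h\in\CC^\alpha$
and $r\in\CC$. Its norm is the infimum of $\|h\|_{\CC^\alpha}+\|r\|_\infty$ over all such
decompositions. For $w\in\CC^1$ and $t\in(0,T]$, set
\[
|w|_t = \|w\|_\infty+\sqrt t\,\|w'\|_\infty\;.
\]

\begin{lemma}\label{lem:N}
For $w,\bar w\in\CC^1$ and $t\in(0,T]$, one has
\begin{align}
\sqrt t\,\|N(\Psi,w)\|_{\CC^{\alpha-1}}&\le C(1+|w|_t)\;,\label{e:growth}\\
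\sqrt t\,\|N(\Psi,w)-N(\bar\Psi,\bar w)\|_{\CC^{\alpha-1}}
&\le C(1+|w|_t+|\bar w|_t)\bigl(|w-\bar w|_t+\tn{\Psi-\bar\Psi}\bigr)\;.\label{e:lip}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}, the functions $b$ and $c(\cdot,0)$ are bounded, and $b$ and $c$ are
Lipschitz in $(a,\Psi)$, uniformly in $x$. This gives both bounds for the last two terms of
\eqref{e:N}, in the supremum norm.

For the first term, note that every $L\in\CC^\alpha(\T,\CC_b^1)$ with norm $\|L\|$ satisfies
\[
|L(x,w(x))-L(y,w(y))|\le\|L\|\bigl(|x-y|^\alpha+\|w'\|_\infty|x-y|\bigr)\;,
\]
so that
\begin{equation}\label{e:L}
\sqrt t\,\|L(\cdot,w)\|_{\CC^\alpha}\le C\|L\|(1+|w|_t)\;.
\end{equation}
Taking $L = H$ proves \eqref{e:growth}. For \eqref{e:lip}, set $z = w-\bar w$ and write
\[
H(\cdot,w)-\bar H(\cdot,\bar w) = (H-\bar H)(\cdot,\bar w)+Az\;,\qquad
A = \int_0^1DH(\cdot,\bar w+\theta z)\,d\theta\;.
\]
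We have $\|Az\|_{\CC^\alpha}\le\|A\|_{\CC^\alpha}\|z\|_\infty+C\|A\|_\infty\|z'\|_\infty$ and
$\|A\|_\infty\le C$. It remains to apply \eqref{e:L} with $L = H-\bar H$ and with $L = DH$.
\end{proof}

Let $\CX$ be the Banach space of those $v\in\CC([0,T],\CC)$ for which $v_t\in\CC^1$ for $t>0$
and $|v_t|_t$ is bounded. For $\lambda\ge1$, set
\[
\|v\|_{\CX,\lambda} = \sup_{0<t\le T}e^{-\lambda t}|v_t|_t\;,\qquad
[F]_\lambda = \sup_{0<t\le T}e^{-\lambda t}\sqrt t\,\|F_t\|_{\CC^{\alpha-1}}\;.
\]
The norms $\|\cdot\|_{\CX,\lambda}$ are all equivalent. Every $v\in\CX$ is measurable with
values in $\CC^1$, being the pointwise limit of the continuous maps $t\mapsto S_\eps v_t$. In
particular, $\CX\subset L^1([0,T],\CC^1)$.

\begin{lemma}\label{lem:heat}
Let $F\colon(0,T]\to\CC^{\alpha-1}$ be strongly measurable with $[F]_\lambda<\infty$. Then
$(\CI F)_t = \int_0^tS_{t-s}F_s\,ds$ defines an element of $\CX$, and
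\[
\|\CI F\|_{\CX,\lambda}\le C\lambda^{-\alpha/4}[F]_\lambda\;,\qquad
\sup_{t\le T}\|(\CI F)_t\|_{\CC^\alpha}\le Ce^{\lambda T}[F]_\lambda\;,
\]
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
The operator $S_t$ is the convolution on $\R$ with $e^{-t}q_t$, where $q_t$ is the centred
Gaussian density of variance $2t$. Hence $|S_tr|_t\le C\|r\|_\infty$. The derivatives of $q_t$
have integral zero, so for $j = 1,2$,
\[
\|\partial_x^jS_th\|_\infty\le\|h\|_\alpha\int_\R|q_t^{(j)}(y)|\,|y|^\alpha\,dy
= Ct^{(\alpha-j)/2}\|h\|_\alpha\;.
\]
Together, these bounds give
\begin{equation}\label{e:heat}
|S_t\zeta|_t\le Ct^{(\alpha-1)/2}\|\zeta\|_{\CC^{\alpha-1}}\;,\qquad
\zeta\in\CC^{\alpha-1}\;,\quad t\in(0,T]\;.
\end{equation}
Write $I = \CI F$. Since $|w|_t\le\sqrt{t/(t-s)}\,|w|_{t-s}$, we obtain
\begin{equation}\label{e:beta}
|I_t|_t\le C[F]_\lambda\sqrt t\int_0^t(t-s)^{\alpha/2-1}s^{-1/2}e^{\lambda s}\,ds\;.
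\end{equation}
For $\kappa>0$, scaling gives
$\sqrt t\int_0^t(t-s)^{\kappa-1}s^{-1/2}\,ds = C_\kappa t^\kappa$. The first bound thus
follows by inserting $e^{\lambda s}\le e^{\lambda t}(\lambda(t-s))^{-\alpha/4}$ into
\eqref{e:beta}. Inserting $e^{\lambda s}\le e^{\lambda T}$ instead gives
$|I_t|_t\le Ce^{\lambda T}[F]_\lambda t^{\alpha/2}$. This implies the second bound, because
\[
|w(x)-w(y)|\le|w|_t\min\bigl(2,|x-y|/\sqrt t\bigr)\le2\,|w|_t\,t^{-\alpha/2}|x-y|^\alpha\;.
\]
Finally, for $0\le s<t\le T$ we have
\[
I_t-I_s = (S_{t-s}-1)I_s+\int_s^tS_{t-r}F_r\,dr\;.
\]
Both terms are $O((t-s)^{\alpha/2})$ in the supremum norm. For the first, this holds because
$I_s$ is bounded in $\CC^\alpha$. For the second, use \eqref{e:heat} and
$r^{-1/2}\le(r-s)^{-1/2}$. Hence $I\in\CC([0,T],\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assume first that $g$ and all derivatives of $f$ and $g$ are bounded. Let $T>0$ be arbitrary
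and take $K\ge\sup_{t\le T}\tn{\Psi_t}$.

\smallskip\noindent\emph{Existence.}
Set $v_0 = u_0-\psi_0$ and
\[
(\CM w)_t = S_tv_0+\int_0^tS_{t-s}N(\Psi_s,w_s)\,ds\;,\qquad w\in\CX\;.
\]
The integrand is measurable because $N$ is continuous. By \eqref{e:growth} and
Lemma~\ref{lem:heat}, the map $\CM$ sends $\CX$ to itself, and
\[
\|\CM w\|_{\CX,\lambda}\le C\|v_0\|_\infty+C\lambda^{-\alpha/4}\bigl(1+\|w\|_{\CX,\lambda}\bigr)\;.
\]
Fix $\lambda$ with $C\lambda^{-\alpha/4}\le\frac12$. Then $\CM$ preserves the closed ball
$\CB_R = \{\|w\|_{\CX,\lambda}\le R\}$ for every $R\ge2C\|v_0\|_\infty+1$. For
$w,\bar w\in\CB_R$ and any $\mu\ge1$, \eqref{e:lip} and Lemma~\ref{lem:heat} give
\begin{equation}\label{e:contract}
\|\CM w-\CM\bar w\|_{\CX,\mu}\le C\mu^{-\alpha/4}\bigl(1+2Re^{\lambda T}\bigr)\|w-\bar w\|_{\CX,\mu}\;.
\end{equation}
For large $\mu$, the map $\CM$ is a contraction on $\CB_R$, so it has exactly one fixed point
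there. Since $R$ can be arbitrarily large, it has exactly one fixed point $v$ in $\CX$. By
\eqref{e:mild}, $u = \psi+v$ is a mild solution on all of $[0,T]$.

\smallskip\noindent\emph{Uniqueness.}
It suffices to show that $v = u-\psi$ belongs to $\CX$ for every mild solution $u$. The
function $h(t) = \|v_t\|_{\CC^1}\in[0,\infty]$ is integrable by definition. By
\eqref{e:growth} with $t = T$, we have $\|N(\Psi_s,v_s)\|_{\CC^{\alpha-1}}\le C(1+h(s))$. Let
$k(t) = t^{\alpha/2-1}$ and let $*$ denote convolution on $\R_+$. Then \eqref{e:mild} and
\eqref{e:heat} give
\[
h(t)\le Ct^{-1/2}+C(k*h)(t)\qquad\text{for all }t\in(0,T]\;,
\]
where $C$ now also depends on $v_0$. Indeed, the integral in \eqref{e:mild} converges in
$\CC^1$ whenever the right hand side is finite. Convolution with $k$ preserves bounds of the
form $Ct^{-1/2}$, so iterating this inequality yields
\[
h(t)\le Ct^{-1/2}+C(k^{*6}*h)(t)\;.
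\]
The kernel $k^{*6}(t) = Ct^{3\alpha-1}$ is bounded and $h$ is integrable. Therefore
$h(t)\le Ct^{-1/2}$, and $v\in\CX$.

\smallskip\noindent\emph{Regularity.}
We have
\[
u_t-S_tu_0 = \psi_t-S_t\psi_0+\bigl(\CI N(\Psi,v)\bigr)_t\;.
\]
Each term on the right is bounded in $\CC^\alpha$ and continuous in $\CC$, the last one by
Lemma~\ref{lem:heat}. Continuity in $\CC^\beta$ follows from the interpolation inequality
$\|w\|_\beta\le2\|w\|_\infty^{1-\beta/\alpha}\|w\|_\alpha^{\beta/\alpha}$. Under the
boundedness assumption, the theorem thus holds with $\tau = \infty$.

\smallskip\noindent\emph{General coefficients.}
For $\ell>\|u_0\|_\infty$, multiply $f$ and $g$ by a smooth compactly supported function that
equals $1$ on the ball of radius $\ell+1$. Let $u^\ell$ be the global solution of the
truncated equation, and let
\[
\tau_\ell = \inf\{t\ge0:\|u_t^\ell\|_\infty\ge\ell\}>0\;.
\]
A function bounded by $\ell$ is a mild solution of the truncated equation if and only if it
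is one of \eqref{e:Burgers}. Hence $u^\ell$ solves \eqref{e:Burgers} up to time $\tau_\ell$.
Conversely, every mild solution on a compact interval is bounded, so it agrees with $u^\ell$
for all large $\ell$. This proves uniqueness. It also shows that $\tau_\ell$ increases with
$\ell$ and that the $u^\ell$ define a solution on $[0,\tau)$, where
$\tau = \sup_\ell\tau_\ell$. This solution inherits the second property. If $\tau<\infty$,
then $\tau_\ell<\tau$ and $\|u_{\tau_\ell}\|_\infty = \ell$ for every $\ell$, which gives the
third.
\end{proof}

\begin{remark}
As in the theorem of \cite{Hai11}, the coefficients are assumed smooth, and we have not tried
to economise on derivatives. The proof uses one derivative of $f$ and five of $g$. A remark
in \cite{Hai11} notes that three derivatives of $g$ suffice for the local argument given
there.
\end{remark}

\subsection{Dependence on the data}

The bound \eqref{e:lip} already contains the dependence on the rough path, so stability needs
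no new estimate.

\begin{corollary}\label{cor:stable}
In the setting of Theorem~\ref{theo:main}, let $\beta\in(0,\alpha)$, $u_0\in\CC^\beta$ and
$T<\tau$. There exist $C,\Delta_0>0$ with the following property. If
$\bar u_0\in\CC^\beta$ and $\bar\Psi\in\CC(\R_+,\DD^\alpha)$ satisfy
\[
\Delta := \|u_0-\bar u_0\|_{\CC^\beta}+\sup_{t\le T}\tn{\Psi_t-\bar\Psi_t}\le\Delta_0\;,
\]
then the corresponding solution $\bar u$ exists on $[0,T]$, and
$\sup_{t\le T}\|u_t-\bar u_t\|_{\CC^\beta}\le C\Delta$.
\end{corollary}

\begin{proof}
Truncate the coefficients as above, with $\ell = 1+\sup_{t\le T}\|u_t\|_\infty$. For
$\Delta\le1$, the two fixed points $v$ and $\bar v$ lie in a common ball $\CB_R$, with $R$ and
$\lambda$ independent of $(\bar u_0,\bar\Psi)$. We have
\[
v_t-\bar v_t = S_t(v_0-\bar v_0)+(\CI F)_t\;,\qquad F = N(\Psi,v)-N(\bar\Psi,\bar v)\;.
\]
By \eqref{e:lip}, $[F]_\mu\le C(\|v-\bar v\|_{\CX,\mu}+\Delta)$ with $C$ independent of $\mu$.
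For large $\mu$, the first bound of Lemma~\ref{lem:heat} then gives
$\|v-\bar v\|_{\CX,\mu}\le C\Delta$, and the second gives
$\|(\CI F)_t\|_{\CC^\alpha}\le C\Delta$. This proves the estimate for the truncated equation.
For small $\Delta$, it implies that $\bar u$ is bounded by $\ell$ on $[0,T]$, so that $\bar u$
solves the original equation.
\end{proof}

For the smooth rough paths $\Psi^\eps$ defined below, \eqref{e:defint} is a Riemann integral
and Definition~\ref{def:mild} is the classical one. Corollary~\ref{cor:stable} and
Lemma~\ref{lem:lift} therefore recover another result of \cite{Hai11}: the solutions driven by
spatially mollified noise converge to $u$. The convergence is almost sure, in $\CC^\beta$,
and uniform on compact subsets of $[0,\tau)$.

\appendix
\section{The lift of the linear solution}\label{sec:lift}

In \cite{Hai11}, the lift of $\psi$ comes from the general theory of Gaussian rough paths
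\cite{FV10}. For completeness, we give the standard direct argument. Let $\rho$ be smooth and
compactly supported with integral one, and set $\rho_\eps = \eps^{-1}\rho(\cdot/\eps)$. Define
$\Psi_t^\eps = (\psi_t^\eps,\PPsi_t^\eps)$ by
\[
\psi_t^\eps = \rho_\eps*\psi_t\;,\qquad
(\PPsi_t^\eps)_{x,y} = \int_x^y(\delta\psi_t^\eps)_{x,z}\otimes d\psi_t^\eps(z)\;.
\]

\begin{lemma}\label{lem:lift}
Almost surely, $\Psi^\eps$ converges in $\CC([0,T],\DD^\alpha)$ as $\eps\to0$, for all $T>0$
and $\alpha\in(\frac13,\frac12)$. The limit is called the canonical lift of $\psi$.
\end{lemma}

We use the following form of Kolmogorov's criterion \cite[Theorem~3.3]{FH20}. For a random
pair $\Psi = (\psi,\PPsi)$, set
\[
M_{\gamma,q}(\Psi) = \sup_{x<y}\Bigl(\frac{\|\delta\psi_{x,y}\|_{L^q(\Omega)}}{|y-x|^\gamma}
+\frac{\|\PPsi_{x,y}\|_{L^{q/2}(\Omega)}}{|y-x|^{2\gamma}}\Bigr)\;.
\]
Let $q\ge2$ and $\alpha<\gamma-1/q$. If $\Psi$ and $\bar\Psi$ are random rough paths with
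$M_{\gamma,q}(\Psi)\le K$ and $M_{\gamma,q}(\bar\Psi)\le K$, then
\begin{equation}\label{e:Kolmogorov}
\bigl\|\,\tn{\Psi-\bar\Psi}\,\bigr\|_{L^{q/2}(\Omega)}
\le C\bigl(M_{\gamma,q}(\Psi-\bar\Psi)+\|\psi(0)-\bar\psi(0)\|_{L^q(\Omega)}\bigr)\;,
\end{equation}
where $C$ depends only on $K$, $\alpha$, $\gamma$ and $q$.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
It suffices to treat fixed $T$ and $\alpha$. Choose $\theta>0$ with
$\gamma := \frac12-\theta>\alpha$. The components of $\psi$ are independent. The Fourier
coefficients of each component are uncorrelated Ornstein--Uhlenbeck processes, with
covariance proportional to $(1+k^2)^{-1}e^{-(1+k^2)|t-s|}$.

Let $s,t\in[0,T]$ and $\eps,\eta\in(0,1]$, and set $r = |t-s|+|\eps-\eta|$. Write
$Y = \psi_t^\eps$, $\bar Y = \psi_s^\eta$ and $X = Y-\bar Y$. The Fourier transform of $\rho$
is bounded and Lipschitz, so
\[
\E|\hat X(k)|^2\le C\,\frac{\min(1,(1+k^2)r)}{1+k^2}\le Cr^\theta(1+k^2)^{\theta-1}\;.
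\]
With $h = y-x$, it follows that $\E|X(0)|^2\le Cr^\theta$ and
\begin{equation}\label{e:X}
\E|\delta X_{x,y}|^2\le Cr^\theta\sum_{k\in\Z}(1+k^2)^{\theta-1}\min(1,k^2h^2)
\le Cr^\theta h^{2\gamma}\;.
\end{equation}
The Fourier coefficients of $Y'$ are uncorrelated and have bounded variances. Hence, for
deterministic $\varphi$,
\begin{equation}\label{e:Y}
\E\Bigl|\int_0^{2\pi}\varphi\,dY\Bigr|^2\le C\|\varphi\|_{L^2}^2\;,
\end{equation}
and in particular $\E|\delta Y_{x,y}|^2\le Ch$. The same bounds hold for $\bar Y$.

The diagonal entries of $(\PPsi_t^\eps-\PPsi_s^\eta)_{x,y}$ are
$\frac12\,\delta X^i_{x,y}(\delta Y^i_{x,y}+\delta\bar Y^i_{x,y})$. For $i\ne j$, an
integration by parts shows that the $(i,j)$ entry is
\[
\int_x^y\delta X^i_{x,z}\,dY^j(z)-\int_x^y\delta X^j_{x,z}\,d\bar Y^i(z)
+\delta\bar Y^i_{x,y}\,\delta X^j_{x,y}\;.
\]
In both integrals the integrand is independent of the integrator, so \eqref{e:Y} applies
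conditionally on the integrand. The products of increments are bounded by the Cauchy--Schwarz
inequality and Gaussianity. By \eqref{e:X}, every entry therefore has second moment at most
$Cr^\theta h^{1+2\gamma}\le Cr^\theta h^{4\gamma}$. In the same way,
$\E|(\PPsi_t^\eps)_{x,y}|^2\le Ch^2$.

All these variables lie in the Wiener chaoses of order at most two, where
$\|\cdot\|_{L^q}\le C_q\|\cdot\|_{L^2}$ for every $q<\infty$ by hypercontractivity
\cite[Section~1.4]{Nua06}. So \eqref{e:Kolmogorov} gives, for all large $q$,
\[
\bigl\|\,\tn{\Psi_t^\eps-\Psi_s^\eta}\,\bigr\|_{L^{q/2}(\Omega)}
\le C_q\bigl(|t-s|+|\eps-\eta|\bigr)^{\theta/2}\;.
\]
By the classical Kolmogorov criterion, the continuous map $(t,\eps)\mapsto\Psi_t^\eps$ is
almost surely uniformly continuous on $[0,T]\times(0,1]$. Since $\DD^\alpha$ is complete, it
extends continuously to $\eps = 0$.
\end{proof}

\end{document}
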